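# A short proof of spike doubling for the Lasso and continuous basis pursuit on thin grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Peyré proved that, on a thin grid and at low noise, the Lasso and continuous basis pursuit (C-BP) both replace each spike by exactly two. They found the side on which the second spike appears, and showed that this regime extends to $\lambda$ of order $h$ and $h^3$ respectively, where $h$ is the grid step. We prove all these statements, for both methods, by one elementary argument. It rests on an exact formula for the difference of two adjacent atoms. For the Lasso this formula is the fundamental theorem of calculus, and for C-BP it is the error formula of the trapezoidal rule.

## 1. Known results and what is new

Fuchs [5] gave a condition under which the Lasso recovers the exact support at low noise. In deconvolution this condition generally fails on thin grids. Duval and Peyré [4] showed that each spike then acquires *at most* one neighbour.

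The main result of their paper [1] is that the neighbour *does* appear, on an explicit side, both for the Lasso ([1, §3.4–3.5]) and for the C-BP of Ekanadham, Tranchina and Simoncelli [6] ([1, §5.5–5.6]). The work was published in two parts [2, 3]. Our section references and comparisons are to [1]. We know of no other proof, and later work such as [8] quotes the result.

The proof in [1] has four stages, each carried out once per method.

1. The extended support is characterized by Lagrange multipliers, and an abstract stability theorem is deduced (§2.2, §4.4).
2. The inverse of a Gram matrix that becomes singular as $h\to0$ is expanded by block inversion (Appendix B).
3. A candidate certificate is shown to be feasible. For C-BP this uses Taylor expansions to fifth order (§3.4, §5.3, §5.5).
4. Feasibility is proved again with noise, because the constants from stage 1 are too weak as $h\to 0$ (§3.5, §5.6).

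**What is new is the proof.** It uses no lemma of [1] and treats both methods together.

- Stage 1 is not needed. We construct the solution first, and read off the extended support from it.
- Stage 2 becomes continuity of matrix inversion at an invertible matrix.
- Stage 3 becomes the sign of $t^kf(t)$, where $k$ is odd and $f$ is decreasing with a known zero.
- Stage 4 is not needed, because stage 3 already includes the noise.

As by-products, C-BP needs only the four derivatives that occur in its hypotheses, and we obtain the exact asymptotic length of the noiseless doubling regime.

Several ingredients are borrowed. Verifying a guessed primal–dual pair is the method of Fuchs [5]. The nonnegative form of C-BP and the use of local concavity come from [1, 4]. Rescaled differences of colliding atoms appear, as a tool for matrix asymptotics, in [1, Appendix B] and [7]. Our observation is that the exact rescaled difference, viewed as a function of the offset, also controls all the nearby dual constraints.

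## 2. Statement

### The two problems

Let $\mathbb T=\mathbb R/\mathbb Z$, let $H$ be a real Hilbert space, and let $\varphi:\mathbb T\to H$. In [1], $H=L^2(\mathbb T)$ and $\varphi(t)$ is a kernel with its second variable fixed at $t$. For $p\in H$ put $\eta_p(t)=\langle p,\varphi(t)\rangle$.

Fix distinct points $x_1,\dots,x_N$ and amplitudes $\alpha_\nu\ne0$, with signs $s_\nu$ and $\alpha_{\min}=\min_\nu|\alpha_\nu|$. For C-BP all $\alpha_\nu$ are positive. We observe
$$y=y_0+w,\qquad y_0=\sum_\nu\alpha_\nu\varphi(x_\nu).$$
The grid is $h\mathbb Z/\mathbb Z$, with $1/h$ an integer. As in [1], it is always assumed to contain every $x_\nu$. With $z$ running over the grid and $\lambda>0$, the problems are
$$\text{Lasso:}\quad \min_a\ \tfrac12\Big\|y-\sum_z a_z\varphi(z)\Big\|^2+\lambda\sum_z|a_z|,$$
$$\text{C-BP:}\quad \min_{|b_z|\le ha_z/2}\ \tfrac12\Big\|y-\sum_z\big(a_z\varphi(z)+b_z\varphi'(z)\big)\Big\|^2+\lambda\sum_z a_z .$$
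They output the measures $\sum a_z\delta_z$ and $\sum_{a_z>0}a_z\delta_{z+b_z/a_z}$, respectively.

Both are instances of
$$\min_{c\ge0}\ F(c)=\tfrac12\|y-Gc\|^2+\lambda\sum_jc_j,\qquad Gc=\sum_jc_jg_j, \tag{P}$$
with indices $j=(z,\sigma)$, $\sigma=\pm1$. The table gives the atoms $g_j$ and the vector $c^0$ of true coefficients, for which $Gc^0=y_0$.

| | Lasso | C-BP |
|---|---|---|
| atom $g_{z,\sigma}$ | $\sigma\varphi(z)$ | $\varphi(z)+\sigma\frac h2\varphi'(z)$ |
| original variables | $a_z=c_{z,+}-c_{z,-}$ | $a_z=c_{z,+}+c_{z,-}$, $\ b_z=\frac h2(c_{z,+}-c_{z,-})$ |
| nonzero entries of $c^0$ | $c^0_{x_\nu,s_\nu}=\lvert\alpha_\nu\rvert$ | $c^0_{x_\nu,+}=c^0_{x_\nu,-}=\alpha_\nu/2$ |

For C-BP the change of variables is a bijection. For the Lasso, every minimizer of (P) has $c_{z,+}c_{z,-}=0$, so the minimizers again correspond bijectively.

Write $I=\operatorname{supp}c^0$ and
$$K=\{p\in H:\langle p,g_j\rangle\le1\text{ for all }j\},\qquad S(p)=\{j:\langle p,g_j\rangle=1\}.$$
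The *minimal-norm certificate* $p_0$ is the maximizer of $\langle y_0,\cdot\rangle$ over $K$ that has least norm. The *extended support* is $S(p_0)$. For the Lasso this is the extended signed support of [1]. For C-BP, its parts $\sigma=+1$ and $\sigma=-1$ are the two components of the extended support of [1].

We write $G_J$ for the restriction of $G$ to the columns in $J$, and $G_J^+=(G_J^*G_J)^{-1}G_J^*$. The coordinate vectors are $e_j$, and $\mathbf 1$ is the all-ones vector.

### Hypotheses

Let $\Phi_\ell$ be the operator with columns $\varphi^{(\ell)}(x_1),\dots,\varphi^{(\ell)}(x_N)$. Set
$$\begin{array}{lllll}
\text{Lasso:}& k=1,&\kappa_\nu=s_\nu,&B=\Phi_0,&\bar s=(s,0)\in\mathbb R^{2N},\\[2pt]
\text{C-BP:}& k=3,&\kappa_\nu=-\frac1{12},&B=(\Phi_0,\Phi_1),&\bar s=(\mathbf 1,0,0)\in\mathbb R^{3N}.
\end{array}$$

**(H1)** The curve $\varphi$ is $C^{k+1}$, and $M_0=(B,\Phi_k)$ is injective.

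Let $p_*$ be the least-norm solution of $M_0^*p=\bar s$. Define $u_*$ and the *natural shift* $\rho\in\mathbb R^N$ by
$$p_*=M_0(M_0^*M_0)^{-1}\bar s=-Bu_*-\Phi_k\rho. \tag{1}$$
In [1], $\eta_*=\eta_{p_*}$ is called the vanishing derivatives precertificate (Lasso) or the third derivative precertificate (C-BP).

**(H2)** For the Lasso, $|\eta_*|<1$ away from the points $x_\nu$, and $\eta_*''(x_\nu)\neq0$. For C-BP, $\eta_*<1$ away from the points $x_\nu$, $\eta_*''(x_\nu)<0$, and $\eta_*^{(4)}(x_\nu)>0$.

**(H3)** Every $\rho_\nu$ is nonzero.

For C-BP, (H2) is the Twice Non-Degenerate Source Condition of [1]. For the Lasso, it follows from the Non-Degenerate Source Condition assumed in [1], as we check in §3.4.

Our $\rho$ is the one in [1]. Indeed, let $\Pi$ be the orthogonal projector onto $(\operatorname{Im}B)^\perp$. Then $p_B=p_*-\Pi p_*$ equals $B^{+,*}s$ for the Lasso and $B^{+,*}(\mathbf 1,0)$ for C-BP. By (1), $p_*=p_B-\Pi\Phi_k\rho$. Hence $\Phi_k^*p_*=0$ gives $\rho=(\Phi_k^*\Pi\Phi_k)^{-1}\Phi_k^*p_B$, which is the formula of [1].

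### The theorem

Define
$$\varepsilon_\nu=\operatorname{sign}(\kappa_\nu\rho_\nu),\qquad
j_\nu=\begin{cases}(x_\nu+\varepsilon_\nu h,\ s_\nu)&\text{(Lasso)},\\ (x_\nu+\varepsilon_\nu h,\ -\varepsilon_\nu)&\text{(C-BP)},\end{cases}
\qquad J=I\cup\{j_1,\dots,j_N\}.$$

**Theorem.** *Assume (H1)–(H3). There are $h_0,C_1,C_2,C_3>0$, depending only on $\varphi$, the points $x_\nu$ and the signs $s_\nu$, such that the following hold for $h\le h_0$.*

**(a)** *The extended support is $J$, and $G_J$ is injective.*

**(b)** *If $0<\lambda\le C_1h^k\alpha_{\min}$ and $\|w\|\le C_2\lambda$, then (P) has a unique solution $c$. Its support is exactly $J$, and*
$$c_J=c^0_J+G_J^+w-\lambda(G_J^*G_J)^{-1}\mathbf 1,\qquad \|c-c^0\|_\infty\le C_3\lambda/h^k. \tag{2}$$

**(c)** *If $w=0$, then (P) has a solution with support $J$ exactly when $\lambda$ lies in an interval $(0,\lambda_h)$. As $h\to0$,*
$$\lambda_h\sim h\,\min_\nu\frac{|\alpha_\nu|}{|\rho_\nu|}\quad\text{(Lasso)},\qquad
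\lambda_h\sim \frac{h^3}{24}\,\min_\nu\frac{\alpha_\nu}{|\rho_\nu|}\quad\text{(C-BP)}.$$

In the original variables, (b) says that the Lasso outputs
$$\sum_\nu\big(\tilde\alpha_\nu\delta_{x_\nu}+\beta_\nu\delta_{x_\nu+\varepsilon_\nu h}\big),\qquad \operatorname{sign}\tilde\alpha_\nu=\operatorname{sign}\beta_\nu=s_\nu,\quad \varepsilon_\nu=s_\nu\operatorname{sign}\rho_\nu,$$
and that C-BP outputs
$$\sum_\nu\big(\tilde\alpha_\nu\delta_{x_\nu+t_\nu}+\beta_\nu\delta_{x_\nu+\varepsilon_\nu h/2}\big),\qquad \tilde\alpha_\nu,\beta_\nu>0,\quad |t_\nu|<\tfrac h2,\quad \varepsilon_\nu=-\operatorname{sign}\rho_\nu .$$
In both cases $\tilde\alpha-\alpha$ and $\beta$ are $O(\lambda/h^k)$. The position $x_\nu+\varepsilon_\nu h/2$ agrees with the introduction of [1]. The corollary in [1, §5.5] prints the corresponding grid point instead.

Parts (a) and (b) are the two thin-grid theorems of [1], together with their corollaries and the asymptotics of the constants. Part (c) shows that the exponents $1$ and $3$ are optimal.

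## 3. Proof

### 3.1 A sufficient condition for optimality

**Lemma.** *Suppose that $c\ge0$ and $p\in K$ satisfy $y-Gc=\lambda p$ and $\operatorname{supp}c\subset S(p)$, and that $G_{S(p)}$ is injective. Then $c$ is the unique solution of (P). If moreover $w=0$ and $I\subset S(p)$, then $p=p_0$.*

*Proof.* For $c'\ge0$, expanding the square gives
$$F(c')-F(c)=\tfrac12\|G(c'-c)\|^2+\lambda\sum_jc'_j\big(1-\langle p,g_j\rangle\big)\ge0 .$$
Equality forces $\operatorname{supp}c'\subset S(p)$ and $Gc'=Gc$, hence $c'=c$.

For the second claim, note that $c^0$ and $c$ are nonnegative and supported in $S(p)$. So every $q\in K$ satisfies $\langle y_0,q-p\rangle\le0$ and $\langle Gc,q-p\rangle\le0$. By the first inequality, $p$ is a maximizer. If $q$ is also a maximizer, the second gives $\lambda\langle p,q-p\rangle=\langle y_0-Gc,q-p\rangle\ge0$. Hence $\|q\|^2\ge\|p\|^2+\|q-p\|^2$. ∎

### 3.2 The remainder formula

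For each $\nu$ define three curves in $H$:

| | Lasso | C-BP |
|---|---|---|
| $A_\nu(t)$ | $s_\nu\varphi(x_\nu)$ | $\varphi(x_\nu)+\frac t2\varphi'(x_\nu)$ |
| $E_\nu(t)$ | $s_\nu\varphi(x_\nu+t)$ | $\varphi(x_\nu+t)-\frac t2\varphi'(x_\nu+t)$ |
| $D_\nu(t)$ | $\int_0^1\varphi'(x_\nu+\theta t)\,d\theta$ | $\int_0^16\theta(1-\theta)\,\varphi'''(x_\nu+\theta t)\,d\theta$ |

In both cases
$$\boxed{E_\nu(t)-A_\nu(t)=\kappa_\nu\,t^k\,D_\nu(t).} \tag{3}$$
For the Lasso this is the fundamental theorem of calculus. For C-BP it follows from two integrations by parts:
$$\int_0^t\tau(t-\tau)\varphi'''(x+\tau)\,d\tau=t\big(\varphi'(x)+\varphi'(x+t)\big)-2\big(\varphi(x+t)-\varphi(x)\big).$$

The vector $D_\nu(t)$ is an average of $\varphi^{(k)}$ against a probability density, so $D_\nu(0)=\varphi^{(k)}(x_\nu)$. At $t=\varepsilon_\nu h$ the other two curves are atoms:
$$E_\nu(\varepsilon_\nu h)=g_{j_\nu},\qquad A_\nu(\varepsilon_\nu h)=g_{i_\nu}.$$
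Here $i_\nu\in I$ is $(x_\nu,s_\nu)$ for the Lasso and $(x_\nu,\varepsilon_\nu)$ for C-BP.

### 3.3 Proof of the theorem

**Step 1. Strict inequalities persist near $p_*$.** By (H2), choose $\delta>0$ so that the intervals $U_\nu=[x_\nu-\delta,x_\nu+\delta]$ are disjoint and $p=p_*$ satisfies
$$s_\nu\eta_p>0,\qquad s_\nu\eta_p''<0,\qquad \kappa_\nu\eta_p^{(k+1)}<0\qquad\text{on }U_\nu. \tag{4}$$
For the Lasso the last two conditions coincide, and the sign is negative because $s_\nu\eta_*$ is maximal at $x_\nu$.

Outside these intervals, $|\eta_*|$ (Lasso) or $\eta_*$ (C-BP) has supremum less than $1$, by compactness. The map $p\mapsto\eta_p$ is continuous from $H$ to $C^{k+1}(\mathbb T)$. So there are a ball $V$ centred at $p_*$ and $h_0\in(0,\delta)$ such that, for $h\le h_0$, every $p\in V$ satisfies (4) and
$$\langle p,g_{z,\sigma}\rangle<1\qquad\text{for all }z\in\mathbb T\setminus\textstyle\bigcup_\nu U_\nu,\ \ \sigma=\pm1. \tag{5}$$

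**Step 2. The dual candidate.** Put $\zeta=w/\lambda$ and
$$M_h=\big(B,\ D_1(\varepsilon_1h),\dots,D_N(\varepsilon_Nh)\big).$$
This operator tends to $M_0$ as $h\to0$, so it is injective for small $h$. Let $p$ be the projection of $\zeta$ onto the affine space $\{q:M_h^*q=\bar s\}$. Explicitly, with $r\in\mathbb R^N$,
$$p=\zeta-M_h\binom ur,\qquad \binom ur=(M_h^*M_h)^{-1}(M_h^*\zeta-\bar s). \tag{6}$$
These formulas are continuous at $(h,\zeta)=(0,0)$, where (1) gives $(p,u,r)=(p_*,u_*,\rho)$. Choose $C_2$ and decrease $h_0$ so that $p\in V$ whenever $h\le h_0$ and $\|\zeta\|\le C_2$.

**Step 3. We have $p\in K$ and $S(p)=J$.** By (5), only the grid points in the intervals $U_\nu$ need checking. Fix $\nu$ and drop it from the notation.

The equations $M_h^*p=\bar s$ say that $\langle p,A(t)\rangle=1$ for all $t$ and that $\langle p,D(\varepsilon h)\rangle=0$. So (3) gives
$$\langle p,E(t)\rangle=1+t^kf(t),\qquad f(t)=\kappa\langle p,D(t)\rangle,\qquad f(\varepsilon h)=0.$$
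The function $f$ is an average over $\theta\in(0,1)$ of the functions $t\mapsto\kappa\eta_p^{(k)}(x+\theta t)$. By (4) it is strictly decreasing on $[-\delta,\delta]$. Since $k$ is odd, $t^kf(t)$ has the sign of $-t(t-\varepsilon h)$. No multiple of $h$ lies strictly between $0$ and $\varepsilon h$. Thus, for $t\in h\mathbb Z\cap[-\delta,\delta]$,
$$\langle p,E(t)\rangle\le1,\quad\text{with equality exactly when }t\in\{0,\varepsilon h\}. \tag{7}$$

*Lasso.* The atoms at $x+t$ are $\pm E(t)$, and $\langle p,-E(t)\rangle<0$ by (4). So (7) proves the claim.

*C-BP.* The two atoms at $x$ are $A(\pm h)$, and both have inner product $1$ with $p$. At a grid point $x+t\neq x$,
$$\langle p,g_{x+t,\sigma}\rangle=\langle p,E(t)\rangle+\tfrac12(t+\sigma h)\,\eta_p'(x+t).$$
Since $\eta_p'(x)=0$ and $\eta_p''<0$, the factor $\eta_p'(x+t)$ has the sign of $-t$. Since $|t|\ge h$, the last term is therefore nonpositive, and it vanishes only for $t=-\sigma h$. By (7), the sum is at most $1$, with equality exactly when $t=\varepsilon h$ and $\sigma=-\varepsilon$. This proves the claim.

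**Step 4. The primal candidate.** We express the columns of $M_h$ through the atoms indexed by $J$. For the Lasso, $\varphi(x_\nu)=s_\nu g_{x_\nu,s_\nu}$. For C-BP,
$$\varphi(x_\nu)=\tfrac12(g_{x_\nu,+}+g_{x_\nu,-}),\qquad \varphi'(x_\nu)=\tfrac1h(g_{x_\nu,+}-g_{x_\nu,-}).$$
In both cases (3) gives
$$D_\nu(\varepsilon_\nu h)=\frac{g_{j_\nu}-g_{i_\nu}}{\kappa_\nu\varepsilon_\nu h^k}.$$
Hence $\operatorname{Im}M_h\subset\operatorname{Im}G_J$. The two operators have the same number of columns, so $G_J$ is injective.

The same formulas give $Bu=G\gamma$, where $\gamma$ is supported in $I$ and $h^k\|\gamma\|_\infty=O(h\|u\|)$. Set
$$d=h^k\gamma+\sum_\nu\frac{r_\nu}{\kappa_\nu\varepsilon_\nu}\,(e_{j_\nu}-e_{i_\nu}),\qquad c=c^0+\frac{\lambda}{h^k}\,d. \tag{8}$$
Then $Gc=y_0+\lambda M_h\binom ur$, so (6) yields
$$y-Gc=\lambda p. \tag{9}$$
The vector $d$ is supported in $J$. It depends on $\lambda$ and $w$ only through $\zeta$, and it does not depend on the $|\alpha_\nu|$. As $(h,\zeta)\to(0,0)$ we have $(u,r)\to(u_*,\rho)$. By the choice of $\varepsilon_\nu$,
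$$d_{j_\nu}\to|\rho_\nu/\kappa_\nu|,\qquad d_{i_\nu}\to-|\rho_\nu/\kappa_\nu|,\qquad\text{and all other entries tend to }0. \tag{10}$$

**Step 5. Conclusion.** Let $C_3=2\max_\nu|\rho_\nu/\kappa_\nu|$ and $C_1=1/(2C_3)$. By (10) and (H3), we may decrease $h_0$ and $C_2$ so that $d_{i_\nu}<0<d_{j_\nu}$ and $\|d\|_\infty<C_3$.

Suppose that $\lambda\le C_1h^k\alpha_{\min}$. Then $c_{j_\nu}>0$ for every $\nu$, and for $i\in I$,
$$c_i>\alpha_{\min}/2-C_3\lambda/h^k\ge0.$$
So $c\ge0$ and $\operatorname{supp}c=J=S(p)$. By (9) and the Lemma, $c$ is the unique solution. Applying $G_J^*$ to (9) gives
$$G_J^*(y-G_Jc_J)=\lambda\mathbf 1, \tag{11}$$
which is the formula in (2). The bound in (2) follows from (8). This proves (b).

Taking $w=0$, the Lemma also gives $p=p_0$. So $S(p_0)=J$, which proves (a).

For (c), let $w=0$. Then $p$ and $d$ do not depend on $\lambda$, and the vector $c$ in (8) satisfies (9) and (11) for every $\lambda>0$. If $c_J>0$, it is the solution, by the Lemma. Conversely, any solution with support $J$ satisfies the stationarity equation (11), so it equals $c$. Finally, $c_J>0$ holds exactly when
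$$\lambda<\lambda_h:=h^k\min_{i:\,d_i<0}\ c_i^0/|d_i| .$$
By (10), $\lambda_h/h^k\to\min_\nu c^0_{i_\nu}|\kappa_\nu/\rho_\nu|$, which is the stated constant in each case. ∎

### 3.4 The Lasso hypothesis as stated in [1]

The Non-Degenerate Source Condition imposes the inequalities of (H2) on $\eta_{p^\circ}$, where $p^\circ$ is the least-norm element of
$$Q=\{p:\ |\eta_p|\le1\text{ on }\mathbb T,\ \ \eta_p(x_\nu)=s_\nu\text{ for all }\nu\}.$$
Under (H1) this forces $p^\circ=p_*$, so (H2) holds. The fact is from [4], and we include its proof.

Each $x_\nu$ is an extremum of $\eta_{p^\circ}$, so $M_0^*p^\circ=\bar s$. Take $q\in\ker M_0^*$ and $p=p^\circ+\tau q$ with $|\tau|$ small. Step 1 applies with $p^\circ$ in place of $p_*$. It shows that $|\eta_p|<1$ outside the $U_\nu$, and that $s_\nu\eta_p$ is positive and concave on $U_\nu$. As $s_\nu\eta_p$ has value $1$ and slope $0$ at $x_\nu$, we get $p\in Q$. Minimality now gives $p^\circ\perp\ker M_0^*$, so $p^\circ=p_*$. ∎

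## 4. The abstract stability theorems

The proof above bypasses the two abstract theorems of [1, §2.2 and §4.4]. For completeness, we note that both follow from the same Lemma. The argument is essentially that of [1], written once in the form (P). To recover the two theorems, take as atoms the columns of $\pm X$ for an arbitrary operator $X$, or the columns of $X\pm\frac h2Y$ for arbitrary $X$ and $Y$.

**Proposition.** *Let $(g_j)$ be any finite family in $H$. Let $c^0\neq0$, with support $I$, minimize $\sum_jc_j$ subject to $c\ge0$ and $Gc=y_0$. Put $J=S(p_0)$. Assume that $G_J$ is injective and that $v=(G_J^*G_J)^{-1}\mathbf 1$ has no zero entry on $J\setminus I$.*

*Then there are $C_1,C_2>0$, depending only on $G$ and $I$, with the following property. If $0<\lambda\le C_1\min_{i\in I}c^0_i$ and $\|w\|\le C_2\lambda$, then (P) has a unique solution. Its support is $J$, and $c_J=c^0_J+G_J^+w-\lambda v$.*

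*Proof.* Strong duality for linear programs, applied in the finite-dimensional space $\operatorname{Im}G$, gives $\max_K\langle y_0,\cdot\rangle=\sum_jc^0_j$. So the maximizers are the $p\in K$ with $I\subset S(p)$. In particular, $p_0$ depends only on $G$ and $I$.

If $G_J^*q\le0$ with equality on $I$, then $p_0+\tau q$ is a maximizer for small $\tau>0$, so $\langle p_0,q\rangle\ge0$. Taking $\pm q\in\ker G_J^*$ gives $p_0\in\operatorname{Im}G_J$, that is, $p_0=G_Jv$. Taking $G_J^*q=-e_j$ with $j\in J\setminus I$ gives $v_j\le0$, hence $v_j<0$.

With $\zeta=w/\lambda$, put $c=0$ outside $J$ and
$$c_J=c_J^0+\lambda(G_J^+\zeta-v),\qquad p=p_0+\zeta-G_JG_J^+\zeta .$$
Then $y-Gc=\lambda p$ and $G_J^*p=\mathbf 1$. For $\|\zeta\|$ small, continuity gives $p\in K$ and $S(p)=J$, and the vector $G_J^+\zeta-v$ is bounded and positive on $J\setminus I$. For $\lambda/\min_{i\in I}c_i^0$ small, $c$ is positive on $I$ as well. The Lemma applies. ∎
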